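\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Unbounded potentials and asymptotic boundary spectral data]
{A short proof that asymptotic boundary spectral data determine an unbounded potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bellassoued, Kian, Mannoubi and Soccorsi that an unbounded potential is determined by the asymptotics of its Dirichlet eigenvalues and of the normal derivatives of its eigenfunctions. The proof works with the unitary operator that maps one eigenbasis onto the other, and uses no Dirichlet-to-Neumann map and no estimate of a normal derivative.
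\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Fix $n\ge3$ and a bounded domain $\Omega\subset\R^n$ whose boundary $\Gamma$ is of class $C^2$, with outward unit normal $\nu$. Denote by $\cQ$ the set of potentials in $L^{\max(2,n/2)}(\Omega,\R)$ that are bounded from below. For $q\in\cQ$, the operator $A_q=-\Delta+q$ with domain
\begin{equation}\label{dom}
D(A_q)=\{u\in H_0^1(\Omega):\ (-\Delta+q)u\in L^2(\Omega)\}
\end{equation}
is self-adjoint in $L^2(\Omega)$ and has compact resolvent. List its eigenvalues $\lambda_1\le\lambda_2\le\dots$ with multiplicity, choose an orthonormal basis $(\phi_k)_{k\ge1}$ of corresponding eigenfunctions, and put $\psi_k=(\partial_\nu\phi_k)_{|\Gamma}$. These standard constructions are recalled in Appendix \ref{app}. The pairs $(\lambda_k,\psi_k)$ are the boundary spectral data of $A_q$, and the problem is to recover $q$ from their behavior as $k\to\infty$.

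In dimension one, inverse spectral theory was founded by Ambartsumian \cite{A}, Borg \cite{Bo}, Levinson \cite{L}, and Gel'fand and Levitan \cite{GL}. In higher dimensions, uniqueness from the complete data is due to Nachman, Sylvester and Uhlmann \cite{NSU} and to Novikov \cite{N}. Isozaki \cite{I} showed that finitely many pairs can be discarded, and Choulli and Stefanov \cite{CS} that sufficiently precise asymptotics are enough. The asymptotic condition used below comes from Kavian, Kian and Soccorsi \cite{KKS}; see also \cite{S}. A short argument under more restrictive summability conditions was given by Choulli \cite{Ch1}.

For unbounded potentials, complete data were treated by P\"aiv\"arinta and Serov \cite{PS}, and incomplete data by Pohjola \cite{P}. The case of asymptotic data was settled by Bellassoued, Kian, Mannoubi and Soccorsi \cite{BKMS}, for potentials in $L^{\max(2,3n/5)}(\Omega)$ bounded from below, and Kian and Soccorsi \cite{KS} proved the corresponding stability estimate. Further quantitative results can be found in \cite{Ch2,CT}, and the Robin problem is studied in \cite{CMS1,CMS2,MM}. The proofs that we know of for asymptotic data all pass through the Dirichlet-to-Neumann map or its Robin analogue.

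\subsection{Main result}
We give a direct proof of the following statement.

\begin{theorem}\label{main}
For $j=1,2$, let $q_j\in\cQ$ and let $(\lambda_{j,k},\psi_{j,k})_{k\ge1}$ be boundary spectral data of $A_{q_j}$. If
\begin{equation}\label{hyp}
\lim_{k\to\infty}(\lambda_{1,k}-\lambda_{2,k})=0
\quad\text{and}\quad
\sum_{k\ge1}\norm{\psi_{1,k}-\psi_{2,k}}_{L^2(\Gamma)}^2<\infty,
\end{equation}
then $q_1=q_2$.
\end{theorem}

Since $n/2<3n/5$, this contains \cite[Theorem 1.1]{BKMS}. The class of potentials is the same for $n=3$ and larger for $n\ge4$.

The idea is as follows. Let $U=I+W$ be the unitary operator that sends the second eigenbasis to the first, and let $q=q_1-q_2$. The operator $K=A_{q_1}U-UA_{q_2}$ is compact, and formally
\[
A_{q_1}W-WA_{q_2}=K-q.
\]
We test this identity on two high-frequency exponentials $f,g$ with $f\overline g=e^{-i\xi\cdot x}$. The right-hand side tends to $-\widehat q(\xi)$, where $\widehat q(\xi)=\int_\Omega qe^{-i\xi\cdot x}dx$. By Green's formula, \emph{each} of the two terms on the left contributes $-\widehat q(\xi)$ in the limit. Hence $2\widehat q(\xi)=\widehat q(\xi)$.

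For comparison, the proof in \cite{BKMS} requires an $L^2(\Gamma)$ bound for normal derivatives, obtained from a Rellich identity by approximating the potential. It also requires $W^{2,p}$ estimates, uniform in the spectral parameter and based on \cite{P}, an eigenfunction expansion of the Neumann data, and two successive limits in the resulting series. None of these steps occurs here. Our tools are Green's formula, the weak maximum principle, the spectral theorem and the Riemann--Lebesgue lemma. Elliptic regularity is used only to define $\psi_k$ as a trace.

Several ingredients are borrowed. The operator $U$ is an analogue of the transformation operators of the one-dimensional theory \cite{GL}, and unitary equivalences are built from multidimensional boundary data in, e.g., \cite{BR}. The use of exponentials with frequency $\tau+i$ is Isozaki's idea \cite{I}. We arrange that their product is exactly $e^{-i\xi\cdot x}$, as is done in \cite{SU,MM}. The limit $\eps\to0$ in Lemma \ref{comm} is an interior version of the device of sending the spectral parameter to $-\infty$ in \cite{NSU,KKS,BKMS}, and the first three terms on the right of \eqref{rep} correspond to the three series in \cite[Section 4]{BKMS}. What we add is the commutator argument that links these ingredients.

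\subsection{Outline}
Section \ref{sec-pre} gives a rigorous form of the commutator identity. In Section \ref{sec-rep} we deduce from it an exact formula for $\widehat q$, and in Section \ref{sec-proof} we pass to the limit in this formula. The Appendix recalls the definitions of $A_q$ and $\psi_k$.

\section{Preliminaries}\label{sec-pre}

From now on, $q_1$ and $q_2$ satisfy the assumptions of Theorem \ref{main}. Adding the same constant to both potentials affects neither \eqref{hyp} nor the conclusion, so we assume that $q_1,q_2\ge0$. We write $A_j=A_{q_j}$ and $q=q_1-q_2$, and $(\phi_{j,k})_{k\ge1}$ is the eigenbasis from which the $\psi_{j,k}$ are obtained. The norm of $L^2(\Omega)$ is denoted by $\norm{\cdot}$, and
\[
\ip uv=\int_\Omega u\overline v\,dx,\qquad \ip uv_\Gamma=\int_\Gamma u\overline v\,d\sigma .
\]
Define operators $U$, $W$, $K$ on $L^2(\Omega)$, and $T:L^2(\Gamma)\to L^2(\Omega)$, by
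\begin{gather*}
U\phi_{2,k}=\phi_{1,k},\qquad W=U-I,\qquad
K\phi_{2,k}=(\lambda_{1,k}-\lambda_{2,k})\phi_{1,k},\\
Th=\sum_{k\ge1}\ip{h}{\psi_{1,k}-\psi_{2,k}}_\Gamma\,\phi_{1,k}.
\end{gather*}
The operator $U$ is unitary. The two conditions in \eqref{hyp} say that $K$ is compact and that $T$ is Hilbert--Schmidt, hence compact. For $f\in C(\overline\Omega)$ we abbreviate $T(f_{|\Gamma})$ to $Tf$.

\subsection{The resolvent in the regime $\eps\to0$}
For $\eps>0$, put $J_j=(I+\eps A_j)^{-1}$. By the spectral theorem, $J_j$ is a self-adjoint contraction that tends strongly to $I$ as $\eps\to0$, and
\begin{equation}\label{yos}
(I-J_j)u=\eps J_jA_ju,\qquad u\in D(A_j).
\end{equation}
We recall the weak maximum principle, with its classical proof by truncation.

\begin{lemma}\label{max}
If $f\in L^\infty(\Omega)$, then $\norm{J_jf}_{L^\infty(\Omega)}\le2\norm{f}_{L^\infty(\Omega)}$ for all $\eps>0$.
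\end{lemma}

\begin{proof}
Put $M=\norm f_{L^\infty(\Omega)}$ and let $h$ be one of the four functions $\pm\operatorname{Re}f$, $\pm\operatorname{Im}f$. Then $u=J_jh$ is real, and $v=\max(u-M,0)$ lies in $H^1_0(\Omega)$. Testing $u-h=-\eps A_ju$ against $v$ gives
\[
\norm v^2\le\int_\Omega(u-h)v\,dx=-\eps\int_\Omega\big(\abs{\nabla v}^2+q_juv\big)dx\le0 .
\]
Hence $u\le M$ in all four cases.
\end{proof}

\subsection{A commutator formula}
The next lemma is a weak form of $A_1W-WA_2=K-q$, in which the test functions need not vanish on $\Gamma$.

\begin{lemma}\label{comm}
Let $f,g\in L^\infty(\Omega)$ be such that $Wf\in D(A_1)$ and $W^*g\in D(A_2)$. Then
\begin{equation}\label{eq-comm}
\ip{A_1Wf}{g}-\ip{f}{A_2W^*g}=\ip{Kf}{g}-\ip{qf}{g}.
\end{equation}
\end{lemma}

\begin{proof}
We start from the two resolvent identities
\[
UJ_2f-J_1Uf=\eps J_1KJ_2f,\qquad J_2f-J_1f=\eps J_1(qJ_2f).
\]
The first holds on each $\phi_{2,k}$, hence on all of $L^2(\Omega)$. For the second, $u=J_2f$ is bounded by Lemma \ref{max}, so $qu\in L^2(\Omega)$. Thus $u\in D(A_1)$ by \eqref{dom}, and we apply $J_1$ to the equation $(I+\eps A_1)u=f+\eps qu$.

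The difference of the two identities can be written as
\[
(I-J_1)Wf-W(I-J_2)f=\eps J_1(K-q)J_2f .
\]
Take the scalar product with $g$, apply \eqref{yos} to $Wf$ and to $W^*g$, and divide by $\eps$:
\[
\ip{J_1A_1Wf}{g}-\ip{f}{J_2A_2W^*g}=\ip{(K-q)J_2f}{J_1g}.
\]
Let $\eps\to0$ along a sequence for which $J_2f\to f$ almost everywhere. Then $qJ_2f\to qf$ in $L^2(\Omega)$, by Lemma \ref{max} and dominated convergence. Since $J_1,J_2\to I$ strongly, we obtain \eqref{eq-comm}.
\end{proof}

\section{An exact representation formula}\label{sec-rep}

\subsection{Test functions}
Fix $\xi\in\R^n$ and a unit vector $\eta$ orthogonal to $\xi$. For $\tau>0$, set
\begin{equation}\label{test}
f(x)=e^{i(\tau+i)\eta\cdot x-i\xi\cdot x/2},\qquad
g(x)=e^{i(\tau-i)\eta\cdot x+i\xi\cdot x/2},\qquad
z=(\tau+i)^2+\frac{\abs\xi^2}{4}.
\end{equation}
Then
\[
-\Delta f=zf,\qquad -\Delta g=\overline zg,\qquad f\overline g=e^{-i\xi\cdot x},\qquad \operatorname{Im}z=2\tau .
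\]
Since $\Delta\phi_{j,k}=(q_j-\lambda_{j,k})\phi_{j,k}$, Green's formula \eqref{green0} reads
\begin{equation}\label{green}
(\lambda_{j,k}-z)\ip{f}{\phi_{j,k}}=\ip{q_jf}{\phi_{j,k}}-\ip{f}{\psi_{j,k}}_\Gamma,
\end{equation}
and the same holds with $(g,\overline z)$ in place of $(f,z)$.

\subsection{Probing $W$ with the test functions}
Subtracting the two identities \eqref{green} leaves only the difference of the boundary terms. This gives the following result.

\begin{lemma}\label{probe}
We have $Wf\in D(A_1)$, $W^*g\in D(A_2)$, and
\begin{align}
(A_1-z)Wf&=-qf+W(q_2f)+Kf+Tf,\label{Wf}\\
(A_2-\overline z)W^*g&=qg+W^*(q_1g)-K^*g-U^*Tg.\label{Wg}
\end{align}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{Wf} equals $F=U(q_2f)-q_1f+Kf+Tf$, and it belongs to $L^2(\Omega)$ because $q_1,q_2\in L^2(\Omega)$. As $\ip{Wf}{\phi_{1,k}}=\ip f{\phi_{2,k}}-\ip f{\phi_{1,k}}$, we get from \eqref{green} that
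\begin{align*}
(\lambda_{1,k}-z)\ip{Wf}{\phi_{1,k}}
&=(\lambda_{2,k}-z)\ip f{\phi_{2,k}}-(\lambda_{1,k}-z)\ip f{\phi_{1,k}}+\ip{Kf}{\phi_{1,k}}\\
&=\ip{q_2f}{\phi_{2,k}}-\ip{q_1f}{\phi_{1,k}}+\ip{f}{\psi_{1,k}-\psi_{2,k}}_\Gamma+\ip{Kf}{\phi_{1,k}}\\
&=\ip{F}{\phi_{1,k}}
\end{align*}
for all $k\ge1$. Therefore $Wf=(A_1-z)^{-1}F$, which proves the claims about $f$. Exchanging the indices $1$ and $2$ turns $(q,W,K,T)$ into $(-q,W^*,-K^*,-U^*T)$, so the same computation with $(g,\overline z)$ proves the claims about $g$.
\end{proof}

\subsection{The Fourier transform of $q$}
We can now combine the two computations.

\begin{proposition}\label{prop}
For every $\tau>0$,
\begin{equation}\label{rep}
\widehat q(\xi)=\ip{Kf}{g}+\ip{Tf}{g}+\ip{Uf}{Tg}+\ip{q_2f}{W^*g}-\ip{Wf}{q_1g}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\ip{qf}{g}=\ip{f}{qg}=\widehat q(\xi)$, Lemma \ref{probe} gives
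\begin{align*}
\ip{(A_1-z)Wf}{g}&=-\widehat q(\xi)+\ip{q_2f}{W^*g}+\ip{Kf}{g}+\ip{Tf}{g},\\
\ip{f}{(A_2-\overline z)W^*g}&=\widehat q(\xi)+\ip{Wf}{q_1g}-\ip{Kf}{g}-\ip{Uf}{Tg}.
\end{align*}
Subtract the second line from the first. On the left, the two terms $z\ip{Wf}{g}$ cancel, and what remains equals $\ip{Kf}{g}-\widehat q(\xi)$ by Lemma \ref{comm}. Solving for $\widehat q(\xi)$ yields \eqref{rep}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

We let $\tau\to\infty$ in \eqref{rep}. Each of $f$ and $g$ is the product of $e^{i\tau\eta\cdot x}$ with a smooth function independent of $\tau$. Hence $f$ and $g$ are uniformly bounded on $\overline\Omega$, and they tend weakly to $0$ in $L^2(\Omega)$ by the Riemann--Lebesgue lemma. As $K$ and $T^*$ are compact, the first three terms
\[
\ip{Kf}{g},\qquad \ip{Tf}{g}=\ip{f}{T^*g}_\Gamma,\qquad \ip{Uf}{Tg}=\ip{T^*Uf}{g}_\Gamma
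\]
tend to $0$. Next, the right-hand sides of \eqref{Wf} and \eqref{Wg} are bounded in $L^2(\Omega)$ uniformly in $\tau$. Since $A_1$ and $A_2$ are self-adjoint and $\operatorname{Im}z=2\tau$, it follows that
\[
\norm{Wf}+\norm{W^*g}=O(\tau^{-1}).
\]
The norms $\norm{q_2f}$ and $\norm{q_1g}$ do not depend on $\tau$, so the last two terms of \eqref{rep} tend to $0$ as well. Thus $\widehat q(\xi)=0$ for every $\xi\in\R^n$, and $q_1=q_2$. \qed

\begin{remark}
Suppose that the first condition in \eqref{hyp} is relaxed to $\delta:=\limsup_{k}\abs{\lambda_{1,k}-\lambda_{2,k}}<\infty$. Then $K$ is the sum of a compact operator and an operator of norm at most $\delta$, and the same proof gives $\abs{\widehat q(\xi)}\le\delta\norm f\,\norm g$. Replacing $\tau\pm i$ by $\tau\pm ib$ in \eqref{test}, and letting $b\downarrow0$ after $\tau\to\infty$, we obtain
\[
\sup_{\xi\in\R^n}\abs{\widehat q(\xi)}\le\abs\Omega\,\delta .
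\]
This is the Dirichlet counterpart of the bound proved for the Robin problem in \cite[Theorem 1.7]{MM}, where the parameter $b$ is also used.
\end{remark}

\appendix

\section{The operator $A_q$ and its boundary spectral data}\label{app}

Let $q$ be any element of $\cQ$. Since $q\in L^{n/2}(\Omega)$ and $H^1_0(\Omega)\subset L^{2n/(n-2)}(\Omega)$, the Hermitian form $\int_\Omega(\nabla u\cdot\nabla\overline v+qu\overline v)\,dx$ is continuous on $H^1_0(\Omega)$. It becomes coercive once a constant is added to make $q$ nonnegative. The self-adjoint operator that it generates is $A_q$, with domain \eqref{dom}, and its resolvent is compact by Rellich's theorem.

Let $p=2n/(n+2)\in(1,2)$. By H\"older's inequality, $\Delta\phi_k=(q-\lambda_k)\phi_k$ belongs to $L^p(\Omega)$. On a bounded $C^2$ domain, $\Delta$ maps $W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)$ onto $L^p(\Omega)$, see \cite[Theorem 9.15]{GT}. The former space is contained in $H^1_0(\Omega)$ by the Sobolev embedding, and $\Delta$ is injective on $H^1_0(\Omega)$. Hence $\phi_k\in W^{2,p}(\Omega)$, and $\psi_k=(\partial_\nu\phi_k)_{|\Gamma}$ is defined as a trace in $L^p(\Gamma)$. Green's second identity against a smooth function extends by density from $C^\infty(\overline\Omega)$ to $W^{2,p}(\Omega)$. As $\phi_k$ vanishes on $\Gamma$, it takes the form
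\begin{equation}\label{green0}
\int_\Omega\big(f\,\Delta\overline{\phi_k}-\overline{\phi_k}\,\Delta f\big)dx=\int_\Gamma f\,\overline{\psi_k}\,d\sigma,
\qquad f\in C^\infty(\overline\Omega).
\end{equation}
We never need the individual $\psi_{j,k}$ to lie in $L^2(\Gamma)$. Only the differences $\psi_{1,k}-\psi_{2,k}$ must, and this is part of \eqref{hyp}.

\end{document}
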